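\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{state}{Theorem}

\def\a{\alpha}
\def\b{\beta}
\def\l{\lambda}
\def\g{\mathfrak g}
\def\H{\mathcal H}
\DeclareMathOperator{\hght}{ht}

\begin{document}
\title[]{A short proof of Ion's formula for generalized exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ion expressed the generalized exponents of an irreducible representation
in terms of the heights of its weights, when the highest weight is a root
or a sum of two orthogonal short roots. We prove his theorem, for all root
systems at once, by a short induction on height which uses only the
elementary properties of a simple reflection.
\end{abstract}
\maketitle

\section*{Introduction}

Consider a complex simple Lie algebra $\g$ with adjoint group $G$, Weyl
group $W$ and root lattice $Q$. By a theorem of Kostant \cite{kostant},
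each irreducible $G$--module $V_\l$ occurs with finite multiplicity in the
space $\H=\bigoplus_{k\geq 0}\H^k$ of harmonic polynomials on $\g$. The
degrees in which it occurs are its generalized exponents, and they are
recorded by the polynomial
$$
E(V_\l)=\sum_{k\geq 0}\dim {\rm Hom}_G(V_\l,\H^k)\,t^k .
$$
For the adjoint representation they are the classical exponents. These
form the partition dual to the one which counts positive roots by height,
a rule found by Shapiro and Steinberg \cite{steinberg} and proved uniformly
by Kostant \cite{tds}.

Ion \cite{ion} extended the rule as follows. Let $\l\in Q$ be dominant, and
assume that it is a root or a sum of two orthogonal short roots. Write
$h'_\l(k)$ for the number of weights of $V_\l$ of height $k$, counted with
multiplicity. If $\l$ is a root, put $h_\l=h'_\l$. If it is not, then for
$\gamma\in W\l$ let $n(\gamma)$ count the unordered pairs of orthogonal
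positive short roots with sum $\gamma$, and put
$$
h''_\l(k)=\#\{\gamma\in W\l\mid \hght(\gamma)-n(\gamma)=k\},
\qquad h_\l=h'_\l-h''_\l .
$$

\begin{state}[Ion]\label{main}
For such $\l$ and every $k\geq 0$, the multiplicity of $V_\l$ in $\H^k$ is
$h_\l(k)-h_\l(k+1)$. Equivalently, the generalized exponents of $V_\l$
form the partition dual to $(h_\l(k))_{k\geq 1}$.
\end{state}

The purpose of this note is to give a short proof. As in \cite{ion}, we
express $E(V_\l)$ through the Fourier coefficients $c_\gamma$ of the
Cherednik kernel at $q=0$. We then write
$$
c_\gamma=(t^{\hght(\gamma)}-t^{\hght(\gamma)-1})(1-z_\gamma)
$$
and show that $z_\gamma=0$ on positive roots and $z_\gamma=t^{-n(\gamma)}$
on $W\l$ when $\l$ is not a root. The reason for the second formula is that
a simple reflection which lowers a positive height by $p$ multiplies
$z_\gamma$ by $t^{p-1}$, and destroys exactly $p-1$ of the pairs counted
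by $n(\gamma)$.

The proof in \cite{ion} computes the coefficients of the two--parameter
kernel, which we do not need or recover. It relies on Cherednik's unitarity
theorem, on a study of the Bruhat order on $W\l$, and on a description of
the possible $\l$ in terms of the Dynkin diagram. Ion later found the
coefficients at $q=0$ for all small weights \cite{ion1,ion2}, by way of a
classification of those weights and of their minimal expressions as sums
of roots. None of this is used here. Apart from textbook facts, our only
input is Hesselink's alternating sum for $E(V_\l)$, which holds for
every $\l$.

Short proofs were already known when $\l$ is a root. The coefficients
$c_\gamma$ at roots, which go back to Bazlov \cite{bazlov} and Ion, were
computed by elementary means by Viswanath \cite{viswanath}, and by Panyushev
\cite[Proposition 1.5]{panyushev} using a recurrence of Broer
\cite[Proposition 3.15]{broer}. That recurrence, which also appears in
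\cite[\S 1]{ion1}, is our equation \eqref{fourterm}. We derive it from the
symmetry exploited by Viswanath, and Theorem \ref{coefficients}(a) is
Panyushev's induction. What we add is the argument for the remaining
highest weights, Theorem \ref{coefficients}(b), in which the recurrence is
matched directly with the definition of $n(\gamma)$.

\section{Preliminaries}

\subsection{}
Let $R\supset R^+$ be the roots and the positive roots of $\g$. Scale the
invariant scalar product so that $(\a,\a)=2$ for short roots, all roots
being short in the simply laced case. Long roots then have $(\a,\a)=4$ or
$6$. Put $\a^\vee=2\a/(\a,\a)$ and
$s_\a\gamma=\gamma-(\gamma,\a^\vee)\a$. If $\a$ is simple, then $s_\a$
permutes $R^+\setminus\{\a\}$. The height of $\gamma\in Q$, the sum of its
coordinates in the basis of simple roots, equals
$\frac12\sum_{\b\in R^+}(\gamma,\b^\vee)$. Hence if $\hght(\gamma)>0$, then
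$(\gamma,\a^\vee)>0$ for some simple root $\a$.

Let $S$ be the set of those sums of two orthogonal short roots which are
not roots. It is stable under $W$, and $(\gamma,\gamma)=4$ for
$\gamma\in S$. We define $n(\gamma)$ for all $\gamma\in S$ as in the
Introduction.

\begin{Lm}\label{short}
A non--zero $\gamma\in Q$ with $(\gamma,\gamma)<4$ is a short root.
\end{Lm}
\begin{proof}
As in \cite[\S 1]{ion2}, write $\gamma$ as a sum of $m$ roots with $m$
minimal. Two roots with negative scalar product add up to a root or to
zero, so the summands have non--negative scalar products. Thus
$2m\leq(\gamma,\gamma)<4$. So $\gamma$ is a root, and it is not long.
\end{proof}

\subsection{}\label{weights}
Let $m_{\l\gamma}$ be the multiplicity of the weight $\gamma$ in $V_\l$.
The weights in $W\l$ have multiplicity one, and all the others are strictly
shorter than $\l$. For $\l$ as in Theorem \ref{main}, every weight of
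$V_\l$ therefore lies in $W\l\cup R\cup\{0\}$. Indeed, either $\l$ is a
long root and $V_\l=\g$, or $(\l,\l)\leq 4$ and Lemma \ref{short} applies.

\section{The Cherednik kernel}

\subsection{}
At $q=0$ the Cherednik kernel is the formal power series
$$
C=\prod_{\a\in R^+}\frac{1-e^\a}{1-te^\a}=\sum_{\gamma\in Q}c_\gamma e^\gamma,
\qquad c_\gamma\in\mathbb Z[t].
$$
Hesselink's formula \cite{hesselink}, due also to Peterson, states that for
dominant $\l\in Q$ the polynomial $E(V_\l)$ is the coefficient of $e^0$ in
$$
\sum_{w\in W}\det(w)\,e^{w(\l+\rho)-\rho}
\prod_{\a\in R^+}(1+te^{-\a}+t^2e^{-2\a}+\cdots),
$$
where $\rho$ is half the sum of the positive roots. By Weyl's character
formula this series is the product of $\sum m_{\l\gamma}e^\gamma$ and
$\sum c_\gamma e^{-\gamma}$. Hence
\begin{equation}\label{pairing}
E(V_\l)=\sum_{\gamma\in Q} m_{\l\gamma}\,c_\gamma .
\end{equation}

\subsection{}
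For $\gamma\in Q$ define $z_\gamma\in\mathbb Q(t)$ by
\begin{equation}\label{defz}
c_\gamma=(1-t^{-1})\,t^{\hght(\gamma)}(1-z_\gamma).
\end{equation}
The series $C$ is $1+(t-1)\sum_{\a\text{ simple}}e^\a$ plus terms of height
at least two. Thus $c_0=1$ and
\begin{equation}\label{initial}
z_\gamma=0\ \text{ if $\gamma$ is a simple root},\qquad
z_\gamma=1\ \text{ if $\gamma\neq 0$ and $\hght(\gamma)\leq 0$}.
\end{equation}

\begin{Lm}\label{step}
Let $\gamma\in Q$, let $\a$ be a simple root, and put $p=(\gamma,\a^\vee)$.
If $p=1$, or if $z_{\gamma-\a}=z_{s_\a\gamma+\a}=0$, then
$z_\gamma=t^{1-p}z_{s_\a\gamma}$.
\end{Lm}
\begin{proof}
Let $\sum b_\mu e^\mu$ be the product of the factors of $C$ indexed by
$R^+\setminus\{\a\}$. Since $s_\a$ permutes these factors,
$b_{s_\a\mu}=b_\mu$. From $(1-te^\a)C=(1-e^\a)\sum b_\mu e^\mu$ we get
$c_\gamma-tc_{\gamma-\a}=b_\gamma-b_{\gamma-\a}$. The right side changes
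sign when $\gamma$ is replaced by $s_\a\gamma+\a=s_\a(\gamma-\a)$, so
\begin{equation}\label{fourterm}
c_\gamma-tc_{\gamma-\a}=tc_{s_\a\gamma}-c_{s_\a\gamma+\a}.
\end{equation}
By \eqref{defz} this reads
$$
z_\gamma-z_{\gamma-\a}=t^{1-p}(z_{s_\a\gamma}-z_{s_\a\gamma+\a}),
$$
which settles the second case. If $p=1$, then $s_\a\gamma=\gamma-\a$ and
the relation becomes $2(z_\gamma-z_{s_\a\gamma})=0$.
\end{proof}

\section{Fourier coefficients}

\subsection{}
We now compute $z_\gamma$ for the weights that we need.

\begin{Thm}\label{coefficients}
{\rm (a)} If $\gamma\in R^+$, then $z_\gamma=0$.
{\rm (b)} If $\gamma\in S$, then $z_\gamma=t^{-n(\gamma)}$.
\end{Thm}
\begin{proof}
We prove (a) and then (b) by induction on height. Equation \eqref{initial}
gives (a) for simple roots, and gives (b) when $\hght(\gamma)\leq 0$, since
then $n(\gamma)=0$. In the remaining cases $\hght(\gamma)>0$, and we choose
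a simple root $\a$ with $p=(\gamma,\a^\vee)>0$.

(a) As $\gamma\neq\a$, the string $\gamma-\a,\dots,\gamma-p\a=s_\a\gamma$
consists of positive roots of smaller height, and $z$ vanishes on it by
induction. Lemma \ref{step} gives $z_\gamma=0$.

(b) Suppose that $p\geq 2$. Then $\gamma-\a$ is non--zero, because $\gamma$
is not a root, and
$$
(\gamma-\a,\gamma-\a)=4-(p-1)(\a,\a)<4 .
$$
By Lemma \ref{short} it is a short root. Hence $(p-1)(\a,\a)=2$, so $p=2$
and $\a$ is short and orthogonal to $\gamma-\a$. The root
$\gamma-\a=s_\a\gamma+\a$ has non--negative height, so it is positive and
$z$ vanishes there by (a). Thus $p$ is $1$ or $2$, and in either case
Lemma \ref{step} gives
$$
z_\gamma=t^{1-p}z_{s_\a\gamma}.
$$

Now compare the pairs counted by $n(\gamma)$ and by $n(s_\a\gamma)$. The
reflection $s_\a$ is a bijection between those which do not contain $\a$.
A pair with sum $\mu$ can contain $\a$ only if $(\mu,\a^\vee)=2$. This
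excludes $\mu=s_\a\gamma$, and it excludes $\mu=\gamma$ if $p=1$. If $p=2$
there is exactly one such pair for $\gamma$, namely $\{\a,\gamma-\a\}$.
Therefore
\begin{equation}\label{count}
n(\gamma)=n(s_\a\gamma)+p-1 .
\end{equation}
Since $s_\a\gamma\in S$ has smaller height,
$z_\gamma=t^{1-p}\,t^{-n(s_\a\gamma)}=t^{-n(\gamma)}$.
\end{proof}

\subsection{}
It remains to add up the coefficients.

\begin{proof}[Proof of Theorem \ref{main}]
By \S\ref{weights}, only $0$, the roots and $W\l$ contribute to
\eqref{pairing}, and $c_\gamma=0$ for negative roots. Theorem
\ref{coefficients} gives $E(V_\l)=m_{\l 0}+(1-t^{-1})F$, where
$$
F=\sum_{\b\in R^+}m_{\l\b}\,t^{\hght(\b)}
+\sum_{\gamma\in W\l}\bigl(t^{\hght(\gamma)}-t^{\hght(\gamma)-n(\gamma)}\bigr)
$$
and the second sum is omitted if $\l$ is a root. The coefficient of $t^k$
in $F$ is $h_\l(k)$ for $k\geq 1$, and is $h_\l(0)-m_{\l 0}$ for $k=0$. So
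for all $k\geq 0$ the coefficient of $t^k$ in $E(V_\l)$ is
$h_\l(k)-h_\l(k+1)$. Summing, we see that $h_\l(k)$ is the number of
generalized exponents which are at least $k$. This is the statement about
dual partitions.
\end{proof}

\subsection{}
For an example take $\g=\mathfrak{sl}_4$ and $\l=(1,1,-1,-1)$. The elements
of $W\l$ have heights $4,2,0,0,-2,-4$, and the corresponding values of $n$
are $2,1,0,0,0,0$. Each root is a weight of multiplicity one. For
$k=1,2,3,4$ we find $h'_\l=(3,3,1,1)$ and $h''_\l=(1,1,0,0)$. Hence
$h_\l=(2,2,1,1)$ and $E(V_\l)=t^2+t^4$.

\subsection{}
We have stated Theorem \ref{main} in the form of \cite[Theorem 1]{ion}. Its
second version, \cite[Theorem 4.5]{ion}, follows as well. There
$h''_\l(k)$ is defined, for $k\geq 1$, with the number
$\hght(\l)-N-\ell(w_\gamma)$ in place of $\hght(\gamma)-n(\gamma)$. Here
$w_\gamma$ is the shortest element of $W$ taking $\l$ to $\gamma$, and $N$
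counts all unordered pairs of orthogonal short roots with sum $\l$.

A root in such a pair has positive scalar product with the dominant weight
$\l$, so it is positive. Thus $N=n(\l)$, and the two numbers agree at $\l$.
A reduced word for $w_\gamma$ leads from $\l$ to $\gamma$ by simple
reflections, each of which lowers the height. By \eqref{count}, a step taken
from an element of positive height lowers both numbers by one. Once the
height is at most zero, both numbers are at most zero and remain so. The two
definitions therefore agree for all $k\geq 1$.

\end{document}
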